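\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Uniqueness of extremals and energy stability]
{Sharp Hardy--Sobolev--Maz'ya inequalities on half-spaces:
uniqueness of extremals and energy stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $d\geq2$, $0<s<d/2$, and every positive $\lambda$ up to and
including the sharp Hardy constant, we consider the inequality
\[
 \|(-\Delta)^{s/2}u\|_2^2-\lambda\int_{\mathbb R^d_+}x_d^{-2s}u^2\,dx
 \geq S_\lambda\|u\|_{2d/(d-2s)}^2,
 \qquad u\in C_c^\infty(\mathbb R^d_+).
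\]
For every real order $s\geq1$, we prove that its Euler--Lagrange equation
has at most one positive finite-energy solution up to symmetries. This
solution is an extremal, is nondegenerate, and is the monotone limit of
an explicit iteration. When it exists, the sharp deficit is comparable to
the squared energy distance from the extremals. For all orders, including
$0<s<1$, the sign of one explicit integral decides whether $S_\lambda$ is
attained and whether it is smaller than the Sobolev constant. This answers
a question of Musina and Nazarov and disproves their conjecture. The main
tool is the total positivity of a radial Green kernel on hyperbolic space.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$, $0<s<d/2$, $q=2d/(d-2s)$, and $p=q-1$. For a real function
$u\in C_c^\infty(\mathbb R^d_+)$, extended by zero, put
\[
 \mathcal H_\lambda[u]=\|(-\Delta)^{s/2}u\|_{L^2(\mathbb R^d)}^2
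 -\lambda\int_{\mathbb R^d_+}\frac{u^2}{x_d^{2s}}\,dx,
 \qquad 0<\lambda\leq\mathcal D_s=\frac{\Gamma(s+\frac12)^2}{\pi}.
\]
The number $\mathcal D_s$ is the sharp Hardy constant. For $s<1$, the form
$\mathcal H_{\mathcal D_s}$ is a constant multiple of the regional Hardy
deficit of Bogdan and Dyda \cite{BD}. The Hardy--Sobolev--Maz'ya inequality
asserts the positivity of
\[
 S_\lambda=\inf_{u\in C_c^\infty(\mathbb R^d_+)\setminus\{0\}}
 \frac{\mathcal H_\lambda[u]}{\|u\|_q^2}.
\]
One has $S_\lambda\leq S$, where $S$ is the Sobolev constant of order $s$
in $\mathbb R^d$. We ask when $S_\lambda$ is attained, what its extremals
are, and whether the deficit controls the distance from them.

For $s=1$, the inequality is due to Maz'ya \cite{Mazya}, and these
questions are well understood. At $\lambda=1/4$, Tertikas and Tintarev
found extremals for $d\geq4$ \cite{TT}. Benguria, Frank, and Loss proved
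that none exists for $d=3$ \cite{BFL}. Mancini and Sandeep proved
uniqueness of positive solutions by studying a second-order ordinary
differential equation \cite{MS}. Nondegeneracy and stability are treated
in \cite{GS,BGKM}.

For $s<1$, positivity of $S_\lambda$ was proved in \cite{Sloane,DF,DLV}.
Musina and Nazarov obtained extremals for $d\geq4s$ and
$\lambda<\mathcal D_s$ \cite{MN}. They asked whether extremals exist at
$\lambda=\mathcal D_s$, and conjectured that there are none when $2s<d<4s$.
Lu and Yang proved the inequality for all orders \cite{LY1,LY2}, and showed
that $S_\lambda=S$ when $d\geq3$ and $s\geq(d-1)/2$. Existence and symmetry
for integer orders are studied in \cite{LLY,LT}; see also
Remark~\ref{rem:seven}. We know of no uniqueness theorem for any $s\neq1$.

Our starting point is the work of Deng and Yang \cite{DY} on the weighted
Maz'ya remainder of Kijaczko and Szczukiewicz \cite{KS}. In the quadratic
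case, they identified the sharp coefficient with a simple angular
eigenvalue and deduced a two-sided stability estimate. For the Sobolev
remainder the ground-state equation is nonlinear. Simplicity and the
spectral gap then become uniqueness and nondegeneracy problems for a
nonlocal or higher-order equation.

Let $\mathscr X$ be the completion of $C_c^\infty(\mathbb R^d_+)$ under
$\mathcal H_\lambda^{1/2}$. A \emph{positive solution} is a nonzero,
nonnegative $u\in\mathscr X$ which satisfies
\begin{equation}\label{eq:EL}
 (-\Delta)^su-\lambda x_d^{-2s}u=u^p\quad\text{in }\mathbb R^d_+
\end{equation}
in the weak sense. The equation is invariant under
\[
 u\longmapsto u_{t,y}=t^{(d-2s)/2}u(t(\,\cdot-y)),
 \qquad t>0,\quad y\in\partial\mathbb R^d_+.
\]
Our main result classifies its positive solutions.

\begin{theorem}[Uniqueness and nondegeneracy]\label{thm:A}
Let $1\leq s<d/2$ be real and let $0<\lambda\leq\mathcal D_s$. Suppose
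that $U$ is a positive solution of \eqref{eq:EL}.
\begin{enumerate}
\item The positive solutions are exactly the functions $U_{t,y}$.
\item The extremals for $S_\lambda$ are exactly the functions $cU_{t,y}$,
$c\neq0$.
\item The form $\mathcal H_\lambda[w]-p\int U^{p-1}w^2\,dx$ on
$\mathscr X$ has Morse index one. Its kernel is spanned by
$\partial_1U,\ldots,\partial_{d-1}U$ and $x\cdot\nabla U+\frac{d-2s}2U$.
\end{enumerate}
\end{theorem}

The proof also produces $U$, and hence $S_\lambda=\|U\|_q^{q-2}$, from the
monotone iteration \eqref{eq:iteration}.

We next determine when $U$ exists. Put
\[
 b=\frac{d-1}2,\qquad
 \Theta(\xi)=\frac{|\Gamma(s+\frac12+i\xi)|^2}{|\Gamma(\frac12+i\xi)|^2},
\]
and define $M_\lambda\in(-\infty,\infty]$ by
\begin{equation}\label{eq:mass}
 M_\lambda=\int_0^\infty\frac{\lambda}{\Theta(\xi)(\Theta(\xi)-\lambda)}
 \left|\frac{\Gamma(b+i\xi)}{\Gamma(i\xi)}\right|^2d\xi
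 -\frac{\Gamma(d/2)^2}{(d-2s)\Gamma(s)^2}.
\end{equation}
The integrand is bounded near zero and is comparable to $\xi^{d-1-4s}$ at
infinity. Thus $M_\lambda=\infty$ precisely when $d\geq4s$.

\begin{theorem}[Sharp criterion for attainment]\label{thm:B}
Let $d\geq2$, $0<s<d/2$, and $0<\lambda\leq\mathcal D_s$. Then
\[
 S_\lambda\text{ is attained in }\mathscr X
 \quad\Longleftrightarrow\quad S_\lambda<S
 \quad\Longleftrightarrow\quad M_\lambda>0.
\]
For $s\geq1$, these conditions hold if and only if \eqref{eq:EL} has a
positive solution.
\end{theorem}

This settles Problem~2 of \cite{MN} for the Sobolev exponent. It also
disproves the conjecture made there. Indeed, take $d=2$ or $d=3$ and
$\lambda=\mathcal D_s/2$. By Fatou's lemma, $M_\lambda\to\infty$ as
$s\downarrow d/4$, so extremals exist for $s$ slightly larger than $d/4$.

Up to a positive factor, $M_\lambda$ is the regular part of a Green
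function at its pole. Criteria of this kind originate in \cite{BN,Druet};
see \cite{DK} for the fractional Brezis--Nirenberg problem.

The third result is a stability estimate in the energy norm.

\begin{theorem}[Energy stability]\label{thm:C}
Let $1\leq s<d/2$, $0<\lambda\leq\mathcal D_s$, and $M_\lambda>0$. Let $U$
be a positive solution, and put
$\operatorname{Dist}(u)^2=\inf_{c,t,y}\mathcal H_\lambda[u-cU_{t,y}]$.
There is $\gamma_{d,s,\lambda}>0$ such that
\[
 \gamma_{d,s,\lambda}\operatorname{Dist}(u)^2
 \leq\mathcal H_\lambda[u]-S_\lambda\|u\|_q^2
 \leq\operatorname{Dist}(u)^2,\qquad u\in\mathscr X.
\]
\end{theorem}

For instance, take $s=2$, $\lambda=9/16$, and $d\geq8$. The Rellich
inequality with a Sobolev remainder then has exactly one extremal up to
symmetries and multiples, and it is stable.

\begin{remark}
On hyperbolic space, the operator in \eqref{eq:EL} has the symbol
$\Theta-\lambda$. For $\lambda\leq\mathcal D_s$, all zeros of this symbol
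lie on the imaginary axis. When $s\geq1$, we deduce that the radial Green
kernel is totally positive of order two. The nonlinear problem then
preserves monotone ratios and has a least concentrated solution. A
Pohozaev identity excludes a second solution. Its usual form diverges
here, and we use a polarized form in which the divergent parts cancel.

For second-order equations, monotone ratios were combined with Pohozaev
identities by Kwong and Li \cite{KL}. We use total positivity in the sense
of Karlin \cite{Karlin}; Albert applied it on the Fourier side to
linearized solitary-wave equations \cite{Albert}. The passage from
nondegeneracy to stability follows Bianchi and Egnell \cite{BE}.
Our proof of total positivity requires $s\geq1$, and we leave uniqueness
for $0<s<1$ open.
\end{remark}

Section~\ref{sec:green} factors the Green operator.
Section~\ref{sec:positivity} proves total positivity and the dilation
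identity. Section~\ref{sec:unique} establishes uniqueness and
nondegeneracy. Section~\ref{sec:sharp} treats attainment and completes the
proofs of Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:stability}
contains the proof of Theorem~\ref{thm:C}.

\section{Hyperbolic coordinates and the Green kernel}\label{sec:green}

Let $\mathbb H^d$ be $\mathbb R^d_+$ with the metric $x_d^{-2}|dx|^2$.
From now on, integrals and norms refer to hyperbolic volume unless stated
otherwise. Write $\rho$ for the distance, fix a point $o$, and put
$r=\rho(\cdot,o)$. A function of $r$ is called radial. We regard
$\xi=(-\Delta_{\mathbb H}-b^2)^{1/2}$ as an operator and set
\[
 P=\Theta(\xi),\qquad A=P-\lambda.
\]

We use two results of Lu and Yang \cite{LY2}, valid for $d\geq2$ and
$0<s<d/2$. The first is $S_{\mathcal D_s}>0$. The second is the conformal
identity
\begin{equation}\label{eq:conformal}
 \langle Pv,v\rangle=\|(-\Delta)^{s/2}u\|_{L^2(\mathbb R^d)}^2,
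 \qquad v\in C_c^\infty(\mathbb H^d).
\end{equation}
Here $u=x_d^{s-d/2}v$ in the half-space model. In the ball model centered
at $o$, where $|x|=\tanh(r/2)$, one takes $u=(1+\cosh r)^{d/2-s}v$.
Both substitutions preserve the $L^q$ norm, and the first turns
$\mathcal H_\lambda[u]$ into $\langle Av,v\rangle$. We keep the symbols
$\mathcal H_\lambda$ and $\mathscr X$ after this substitution.

By \eqref{eq:conformal}, the kernel of $P$ off the diagonal is a multiple
of $(\sinh(\rho/2))^{-d-2s}$. Hence $A\eta\in L^{q'}$ for
$\eta\in C_c^\infty$, and the embedding $\mathscr X\to L^q$ is injective.
By duality, $G=A^{-1}$ maps $L^{q'}$ into $\mathscr X$, and
\begin{equation}\label{eq:dual}
 \mathcal H_\lambda(Gf,v)=\langle f,v\rangle,\qquad
 \sup_{\|f\|_{q'}=1}\langle f,Gf\rangle=S_\lambda^{-1}.
\end{equation}
Positive solutions correspond to nonzero functions $0\leq v\in L^q$ with
\begin{equation}\label{eq:integral}
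 v=G(v^p).
\end{equation}
We denote a convolution operator and its radial kernel by the same letter.

We recall some facts of spherical analysis \cite{Helgason}. For
$\tau\geq0$, the operator $R_\tau=(\xi^2+\tau^2)^{-1}$ has a positive,
strictly decreasing kernel $\Phi_\tau$, and
$\Phi_\tau(r)\asymp e^{-(b+\tau)r}$ for $r\geq1$. Let $\varphi_\tau$ be the
radial solution of $(\xi^2+\tau^2)\varphi=0$ with $\varphi_\tau(0)=1$. Then
\[
 ce^{(\tau-b)r}\leq\varphi_\tau(r)\leq C(1+r)e^{(\tau-b)r}.
\]
On radial functions, $R_\tau$ has the kernel
\begin{equation}\label{eq:radial}
 R_\tau(r,t)=\varphi_\tau(\min\{r,t\})\,\Phi_\tau(\max\{r,t\})
\end{equation}
with respect to $dV(t)=|\mathbb S^{d-1}|(\sinh t)^{d-1}dt$. For
$\tau>\kappa$, the Wronskian identity shows that
$\varphi_\tau/\varphi_\kappa$ increases and $\Phi_\tau/\Phi_\kappa$
decreases. The Plancherel measure on $(0,\infty)$ is
\[
 d\Pi=c_d\left|\frac{\Gamma(b+i\xi)}{\Gamma(i\xi)}\right|^2d\xi,
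 \qquad c_d=\frac{2}{(4\pi)^{d/2}\Gamma(d/2)}.
\]
The kernel $K$ of a nonnegative multiplier $F\in L^1(d\Pi)$ satisfies
\begin{equation}\label{eq:inversion}
 K(0)=\int F\,d\Pi,\qquad |K|\leq K(0)\varphi_0.
\end{equation}

Finally, let $\Sigma$ be a hyperbolic half-space, let $x\mapsto\bar x$ be
the reflection in its boundary, and put $\bar f(x)=f(\bar x)$. For a radial
kernel $K$ and $x\in\Sigma$,
\begin{equation}\label{eq:reflection}
 Kf(x)-Kf(\bar x)=\int_\Sigma
 \bigl(K(\rho(x,y))-K(\rho(\bar x,y))\bigr)(f-\bar f)(y)\,dV(y).
\end{equation}
In particular, convolutions of strictly decreasing radial functions are
strictly decreasing.

\begin{lemma}[Factorization]\label{lem:factor}
Let $k=\lfloor s\rfloor$. Then
\[
 G=R_{\nu_1}\cdots R_{\nu_k}\,\mathcal S,
 \qquad 0\leq\nu_1<\tfrac12,\qquad j-1<\nu_j<j\quad(2\leq j\leq k).
\]
The product is empty if $k=0$. If $s=k$, then $\mathcal S=I$. Otherwise
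$\mathcal S=\int R_\tau\,d\omega(\tau)$ for a positive measure $\omega$ on
$[k,\infty)$ with $\int(1+\tau^2)^{-1}d\omega<\infty$. If also $k\geq1$,
then $\inf\operatorname{supp}\omega>k$.
\end{lemma}

\begin{proof}
As a function of $z=\xi^2$,
\[
 \Theta=\mathcal D_s\prod_{j\geq0}
 \frac{1+z/(j+\frac12)^2}{1+z/(j+s+\frac12)^2}.
\]
At $z=-\tau^2$, its value is
\[
 \pi^{-1}\Gamma(s+\tfrac12+\tau)\Gamma(s+\tfrac12-\tau)\cos\pi\tau.
\]
This equals $\mathcal D_s$ at $\tau=0$ and vanishes at $\tau=1/2$. At an
integer $\tau=j\in[1,k]$, it has sign $(-1)^j$. Its modulus there exceeds
$\mathcal D_s$, because $\log\Gamma$ is strictly convex. Hence
$\Theta=\lambda$ has a root in $[0,1/2)$ and in each interval $(j-1,j)$,
$2\leq j\leq k$. If $s=k$, then $\Theta$ is a monic polynomial of degree
$k$ in $z$, and the lemma follows.

Let $s\notin\mathbb N$. Define $\Theta_N$ by keeping the first $N+k+1$
factors of the numerator and the first $N$ factors of the denominator.
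For large $N$, it has the sign pattern just described. Exactly $k+1$ of its
zeros precede the first pole $\tau=s+1/2$, so $\Theta_N$ tends to
$(-1)^{k+1}\infty$ there. Thus $\Theta_N=\lambda$ has $k+1$ roots in
$[0,s+1/2)$, the last of which is at least $k$.

Between two consecutive poles, and also after the last pole, $\Theta_N$ has
exactly one simple zero and is unbounded at both ends. Each of these $N$
intervals contains a further root. By degree, we have found all roots.

Let $\nu_{1,N},\ldots,\nu_{k,N}$ be the first $k$ roots. The rational
function
\[
 \mathcal S_N(z)=\frac{\prod_{j\leq k}(z+\nu_{j,N}^2)}{\Theta_N-\lambda}
\]
is positive for $z>0$, and its $N$ zeros interlace its $N+1$ simple poles.
It therefore equals $\int(z+\tau^2)^{-1}d\omega_N$ for a positive measure
$\omega_N$ on $[k,\infty)$. Along a subsequence, $\nu_{j,N}\to\nu_j$, where
the $\nu_j$ are roots of $\Theta=\lambda$ in the stated intervals.

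A pointwise limit of Stieltjes functions is a Stieltjes function, and the
representing measures converge vaguely \cite[Chapter~2]{SSV}. Our limit
$\mathcal S(z)$ is $O(z^{k-s})$ at infinity, so it has no constant term.
If $k\geq1$, it is analytic near $z=-k^2$, and hence
$k\notin\operatorname{supp}\omega$.
\end{proof}

Put $\kappa_{d,s}=(4\pi)^{-d/2}\Gamma(d/2)/\Gamma(s)^2$ and
\[
 \mathcal I(\rho)=\kappa_{d,s}\int_0^\infty
 \frac{t^{s-1}\,dt}{(t+\sinh^2\frac\rho2)^{d/2}},
 \qquad
 \mathcal B(\rho)=\kappa_{d,s}\int_1^\infty
 \frac{t^{s-1}\,dt}{(t+\sinh^2\frac\rho2)^{d/2}}.
\]
The function $\mathcal I$ is a multiple of $(\sinh(\rho/2))^{2s-d}$. It is
the Riesz kernel in hyperbolic coordinates. More precisely, if
$F=(1+\cosh r)^{d/2+s}f$ in the ball model, then
\begin{equation}\label{eq:HLS}
 \langle f,\mathcal If\rangle
 =\int_{\mathbb R^d}F(-\Delta)^{-s}F\,dx
 \leq S^{-1}\|F\|_{L^{q'}(\mathbb R^d)}^2=S^{-1}\|f\|_{q'}^2.
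\end{equation}
Boggio's formula for the Dirichlet Green function of the ball, which holds
for every $s>0$ \cite{AJS}, reads $P^{-1}=\mathcal I-\mathcal B$.
Consequently,
\begin{equation}\label{eq:splitting}
 G=\mathcal I-\mathcal B+Y,\qquad Y=\lambda P^{-1}G.
\end{equation}

\begin{lemma}[The Green kernel]\label{lem:kernel}
The kernel $G$ is positive and strictly decreasing, and
$G\leq C\rho e^{-b\rho}$ for $\rho\geq1$. As $\rho\to0$,
\begin{equation}\label{eq:diagonal}
 G/\mathcal I\longrightarrow1,\qquad
 G-\mathcal I\longrightarrow c_dM_\lambda.
\end{equation}
The norm of $G\boldsymbol 1_{\{\rho>L\}}$ from $L^{q'}$ to $L^q$ tends to
zero as $L\to\infty$. The embedding $\mathscr X\to L^t_{\rm loc}$ is compact
for $1\leq t<q$.
\end{lemma}

\begin{proof}
Positivity and monotonicity of $G$ and $Y$ follow from
Lemma~\ref{lem:factor} and \eqref{eq:reflection}. Let $H_t$ be the heat
kernel. Since $\Theta-\lambda\geq c\xi^2$ near zero,
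\eqref{eq:inversion} gives $GH_1\leq C\varphi_0$. Monotonicity gives
$G(\rho+1)\leq C(GH_1)(\rho)$. This proves the decay estimate.

Next,
\[
 \int H_tY=\int_0^\infty e^{-t(\xi^2+b^2)}
 \frac{\lambda}{\Theta(\Theta-\lambda)}\,d\Pi.
\]
As $t\to0$, the left-hand side tends to $Y(0+)$. Since
$\mathcal B(0)=2\kappa_{d,s}/(d-2s)$, we obtain
$Y(0+)-\mathcal B(0)=c_dM_\lambda$. Moreover, the left-hand side is at
least $cY(\sqrt t)$, and the right-hand side is $o(t^{s-d/2})$.
Thus $Y=o(\mathcal I)$, and \eqref{eq:diagonal} follows.

For $j\geq1$, let $K_j=G\boldsymbol 1_{\{j\leq\rho<j+1\}}$. Schur's test
with $\varphi_0$ bounds its norm on $L^2$ by $\int K_j\varphi_0\leq Cj^2$.
Its norm from $L^1$ to $L^\infty$ is at most $Cje^{-bj}$. By interpolation,
the norms from $L^{q'}$ to $L^q$ are summable.

Finally, let $\chi\in C_c^\infty$ and define $\iota:\mathscr X\to L^2$ by
$\iota v=\chi v$. Then $\iota\iota^*=\chi G\chi$ is compact, because $G$ is
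locally integrable. Hence $\iota$ is compact, and interpolation with $L^q$
completes the proof.
\end{proof}

\section{Total positivity and the dilation identity}\label{sec:positivity}

Throughout this section and the next, $s\geq1$. In particular, $d\geq3$.

\begin{proposition}[Preservation of monotone ratios]\label{prop:TP}
Let $f>0$ and $g$ be radial, with $Gf$ and $G|g|$ finite. If $g/f$ is
nonincreasing, then so is $Gg/Gf$.
\end{proposition}

\begin{proof}
A positive kernel $K(r,t)$ is totally positive of order two if
$\det[K(r_i,t_j)]\geq0$ whenever $r_1<r_2$ and $t_1<t_2$. This holds if
$\partial_r\log K$ is nondecreasing in $t$. The property is preserved by
pointwise limits and, by the Cauchy--Binet formula, by composition. The
same formula gives
\[
 \begin{split}
 &Kg(r_1)Kf(r_2)-Kg(r_2)Kf(r_1)\\
 &\qquad=\iint_{t_1<t_2}\det[K(r_i,t_j)]
 \bigl(g(t_1)f(t_2)-g(t_2)f(t_1)\bigr)\,dV(t_1)\,dV(t_2).
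 \end{split}
\]
By Lemma~\ref{lem:factor}, it suffices to prove total positivity for
$R_\tau$ and, when $s\notin\mathbb N$, for $R_\kappa\mathcal S$ with
$\kappa=\nu_k$.

By \eqref{eq:radial}, $\partial_r\log R_\tau(r,t)$ equals
$(\Phi_\tau'/\Phi_\tau)(r)$ for $t<r$ and
$(\varphi_\tau'/\varphi_\tau)(r)$ for $t>r$. The second value is larger,
because
\begin{equation}\label{eq:wronskian}
 \varphi_\tau'\Phi_\tau-\varphi_\tau\Phi_\tau'
 =|\mathbb S^{d-1}|^{-1}(\sinh r)^{1-d}.
\end{equation}

For $K=R_\kappa\mathcal S$, monotone convergence allows us to assume that
$\omega$ has compact support. Since $\tau>\kappa$ on this support, the
resolvent identity gives
\[
 K=\int(R_\kappa-R_\tau)\,d\widetilde\omega(\tau),
 \qquad d\widetilde\omega=\frac{d\omega}{\tau^2-\kappa^2}\geq0.
\]
The right-hand side of \eqref{eq:wronskian} does not depend on $\tau$.
Hence $\partial_rK$ is continuous across the diagonal. For $r<t$, we have
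$K(r,t)=\varphi_\kappa(r)\Phi_\kappa(t)N(r,t)$, where
\[
 N(r,t)=\int\left(1-\frac{\varphi_\tau(r)}{\varphi_\kappa(r)}
 \frac{\Phi_\tau(t)}{\Phi_\kappa(t)}\right)d\widetilde\omega(\tau)>0.
\]
The first ratio increases and the second decreases. Thus $N_r\leq0$,
$N_t\geq0$, and $N_{rt}\geq0$. It follows that
\[
 \partial_r\partial_t\log K=\frac{NN_{rt}-N_rN_t}{N^2}\geq0.
\]
By symmetry, the same holds for $r>t$. Therefore $\partial_r\log K$ is
nondecreasing in $t$.
\end{proof}

Put $\nu=\nu_1$ and write $G=R_\nu\mathcal N$, where $\mathcal N$ contains
the remaining factors. Their parameters exceed one. Fix
$\mu_0\in(1,3/2)$ smaller than $\nu_2$ and
$\inf\operatorname{supp}\omega$, whenever these occur. Set
\[
 e_\mu=e^{-(b+\mu)r},\qquad a(f)=\int f\varphi_\nu.
\]
Let $\mathscr E_\mu$ consist of the smooth radial functions whose covariant
derivatives of every order $j\geq0$ are $O(e_\mu)$. By interior elliptic
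estimates, it is enough to require $\Delta_{\mathbb H}^jv=O(e_\mu)$ for all
$j\geq0$. Define $\mathscr F$ in the same way, with the weight $e_\nu^p$.
Since
\begin{equation}\label{eq:exponent}
 (p-1)b=\frac{2s(d-1)}{d-2s}>2,
\end{equation}
we have $\mathscr F\subset\mathscr E_{\mu_0}$. Also
$\mathscr F\subset L^{q'}$, because $e_\nu\in L^q$.

\begin{lemma}[Radial asymptotics]\label{lem:asymptotics}
There is $c_0>0$ with the following property. If $f=O(e_\mu)$ is radial and
$\nu<\mu\leq\mu_0$, then $\mathcal Nf=O(e_\mu)$, $Gf=O(e_\nu)$, and
\begin{equation}\label{eq:asymptotics}
 Gf=c_0\,a(f)\Phi_\nu+O(re_\mu)\qquad(r\geq1).
\end{equation}
Moreover, $G\mathscr F\subset\mathscr E_\nu$. If $f\in\mathscr F$ and
$a(f)=0$, then $Gf\in\mathscr E_\mu$ for every $\mu<\mu_0$.
\end{lemma}

\begin{proof}
The function $\widetilde e_\mu=\min\{\varphi_\mu,\Phi_\mu\}\asymp e_\mu$ is
a positive supersolution for $\xi^2+\mu^2$. Hence
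\begin{equation}\label{eq:weights}
 R_\tau\widetilde e_\mu\leq(\tau^2-\mu^2)^{-1}\widetilde e_\mu,
 \qquad 0\leq\mu<\tau.
\end{equation}
Thus $g=\mathcal Nf=O(e_\mu)$. Since
$R_\tau\varphi_\nu=(\tau^2-\nu^2)^{-1}\varphi_\nu$, we have $a(g)=c_0a(f)$
with $c_0>0$. Formula \eqref{eq:radial} gives
\[
 R_\nu g(r)=a(g)\Phi_\nu(r)+\int_r^\infty
 \bigl(\varphi_\nu(r)\Phi_\nu(t)-\Phi_\nu(r)\varphi_\nu(t)\bigr)g(t)\,dV(t).
\]
The integral is $O(re_\mu)$, and $R_\nu g$ is locally bounded. For the last
two assertions, apply this with $\mu=\mu_0$ to $\Delta_{\mathbb H}^jf$.
The operator $G$ commutes with $\Delta_{\mathbb H}$, and
$a(\Delta_{\mathbb H}^jf)=(\nu^2-b^2)^ja(f)$.
\end{proof}

Define
\[
 Xv=\sinh r\,v'+\frac dq\cosh r\,v,\qquad
 \mathcal P(f,g)=\langle f,XGg\rangle+\langle g,XGf\rangle
 \quad(f,g\in\mathscr F).
\]
The integrals converge absolutely by Lemma~\ref{lem:asymptotics}.

\begin{proposition}[Dilation identity]\label{prop:dilation}
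If $f,g\in\mathscr F$ and $a(g)=0$, then
\begin{equation}\label{eq:dilation}
 \mathcal P(f,g)=2s\lambda\int\cosh r\,(Gf)(Gg),
\end{equation}
and the last integral converges absolutely.
\end{proposition}

\begin{proof}
Under $u=(1+\cosh r)^{d/2-s}v$, the operator $X$ becomes
$x\cdot\nabla+(d-2s)/2$ in the ball. This generates the dilations which
preserve $\|(-\Delta)^{s/2}u\|_2$. By \eqref{eq:conformal},
$\langle Pv,Xw\rangle+\langle Pw,Xv\rangle=0$ for radial test functions
$v,w$. Since $\operatorname{div}(\sinh r\,\partial_r)=d\cosh r$, we also have
$X+X^*=-2s\cosh r$. Therefore
\begin{equation}\label{eq:dilation-core}
 \langle Av,Xw\rangle+\langle Aw,Xv\rangle=2s\lambda\int\cosh r\,vw.
\end{equation}

Fix $1<\mu<\mu_0$. Lemma~\ref{lem:asymptotics} gives
$v=Gf\in\mathscr E_0$ and $w=Gg\in\mathscr E_\mu$. Apply
\eqref{eq:dilation-core} to $v_L=\chi(r-L)v$ and $w_L=\chi(r-L)w$, where
$\chi$ is smooth, equals one on $(-\infty,0]$, and vanishes on
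$[1,\infty)$.

The kernel of $P$ is the sum of a compactly supported distribution and a
function bounded by $C\Phi_{s+1/2}$. Since $\mu<s+1/2$,
\eqref{eq:weights} gives $Pv_L=O(e_0)$ and $Pw_L=O(e_\mu)$, uniformly in
$L$. These functions converge pointwise to $Pv$ and $Pw$. All integrands
are thus $O(e^re_0e_\mu)$, which is integrable because $\mu>1$. Let
$L\to\infty$ and use $Av=f$ and $Aw=g$.
\end{proof}

\section{Uniqueness and nondegeneracy}\label{sec:unique}

The symmetry argument below is the integral form of the moving plane
method \cite{CLO}, used on hyperbolic space in \cite{LLY,LT}.

\begin{lemma}[Symmetry and decay]\label{lem:symmetry}
Every positive solution $v$ is radial and nonincreasing about some point.
If this point is $o$, then $v\asymp e_\nu$, $v^p\in\mathscr F$, and
\begin{equation}\label{eq:pohozaev}
 \mathcal P(v^p,v^p)=0.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: symmetry.}
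Given a half-space $\Sigma$, put $\Sigma^+=\{x\in\Sigma:v>\bar v\}$. On this
set, $v^p-\bar v^p\leq pv^{p-1}(v-\bar v)$. By \eqref{eq:reflection},
\eqref{eq:dual}, and H\"older's inequality,
\[
 \|v-\bar v\|_{L^q(\Sigma^+)}
 \leq pS_\lambda^{-1}\|v\|_{L^q(\Sigma^+)}^{p-1}
 \|v-\bar v\|_{L^q(\Sigma^+)}.
\]
Hence $\Sigma^+$ is null as soon as $\|v\|_{L^q(\Sigma^+)}$ is small enough.
If $\Sigma^+$ is null, \eqref{eq:reflection} shows that either $v=\bar v$,
or $v<\bar v$ almost everywhere in $\Sigma$.

Since $0\neq v\in L^q$, the isometries which preserve $v$ form a compact
group. This group fixes a point, which we may take to be $o$. Consider the
connected family of half-spaces whose closure does not contain $o$. For
these, $v=\bar v$ is impossible. The subfamily for which $\Sigma^+$ is null
contains all distant half-spaces. It is closed, since $\bar v\in L^q$
depends continuously on $\Sigma$. It is open, since $v<\bar v$ in $\Sigma$
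and $\Sigma_j\to\Sigma$ imply $\|v\|_{L^q(\Sigma_j^+)}\to0$. It is
therefore the whole family, and $v$ is radial and nonincreasing.

\smallskip
\noindent\emph{Step 2: boundedness.}
Monotonicity gives $v=o(r^{s-d/2})$ at $o$. In normal coordinates on a small
ball $B_\delta$,
\[
 v(x)\leq C_\delta+\varepsilon_\delta\int_{B_\delta}
 |x-y|^{2s-d}|y|^{-2s}v(y)\,dy,
 \qquad \varepsilon_\delta\to0\quad(\delta\to0).
\]
For $0<\alpha<d-2s$, the integral operator sends $|x|^{-\alpha}$ to at most
$C_\alpha|x|^{-\alpha}$. Fix $0<\alpha<2s/p$ and iterate the inequality,
with $\delta$ small. The remainder tends to zero, because
$v\leq C|x|^{s-d/2}$. We obtain $v\leq C|x|^{-\alpha}$, and
\eqref{eq:integral} then shows that $v$ is bounded.

\smallskip
\noindent\emph{Step 3: decay.}
Monotonicity and $v\in L^q$ now give $v\leq Ce^{-2br/q}$. Since
$2bp/q=b+2sb/d$ and $2sb/d\geq2/3>\nu$, Lemma~\ref{lem:asymptotics} yields,
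for radial $w$,
\begin{equation}\label{eq:first-decay}
 0<w\leq Ce^{-2br/q}\quad\Longrightarrow\quad G(w^p)\asymp e_\nu.
\end{equation}
In particular, $v\asymp e_\nu$. Suppose that
$\Delta_{\mathbb H}^j(v^p)=O(e_\nu^p)$ for $j\leq n$.
Lemma~\ref{lem:asymptotics} and $(\xi^2+\nu^2)v=\mathcal N(v^p)$ give
$\Delta_{\mathbb H}^jv=O(e_\nu)$ for $j\leq n+1$. The derivatives of $v$ up
to order $2n+1$ are then $O(e_\nu)$. Only these derivatives occur in
$\Delta_{\mathbb H}^{n+1}(v^p)-pv^{p-1}\Delta_{\mathbb H}^{n+1}v$.
By induction, $v^p\in\mathscr F$.

Finally, $qv^pXv=\operatorname{div}(v^q\sinh r\,\partial_r)$. Its integral
vanishes by \eqref{eq:exponent}, which proves \eqref{eq:pohozaev}.
\end{proof}

Consider the iteration
\begin{equation}\label{eq:iteration}
 v_0=\varphi_\nu,\qquad v_{n+1}=\frac{G(v_n^p)}{G(v_n^p)(o)}.
\end{equation}
Since $\nu<2sb/d$, the function $v_0$ satisfies the hypothesis of
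\eqref{eq:first-decay}. Hence $v_n\asymp e_\nu$ for each $n\geq1$.

\begin{proposition}[Uniqueness]\label{prop:unique}
There is at most one positive solution which is radial about $o$. If it
exists, the sequence \eqref{eq:iteration} decreases pointwise to a multiple
of it.
\end{proposition}

\begin{proof}
Write $w\preceq\widetilde w$ if $\widetilde w/w$ is nonincreasing. By
Proposition~\ref{prop:TP}, the map $w\mapsto G(w^p)$ preserves this
relation. By \eqref{eq:radial} and \eqref{eq:wronskian},
$R_\nu(r,t)/\varphi_\nu(r)$ is nonincreasing in $r$. Thus
$\varphi_\nu\preceq Gf$ for every positive radial $f$.

Let $v$ be any positive solution which is radial about $o$. Then
$v_0\preceq v_1$ and $v_0\preceq v$. Induction gives
\[
 v_0\preceq v_1\preceq v_2\preceq\cdots\preceq v.
\]
Since $v_n(o)=1$, it follows that $v_1\geq v_2\geq\cdots\geq v/v(o)$.
By dominated convergence, a multiple $U$ of $\lim v_n$ solves
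\eqref{eq:integral}. The function $U$ does not depend on $v$, and
$U\preceq v$.

By \eqref{eq:asymptotics}, the nonincreasing ratio $v/U$ tends to
$\gamma=a(v^p)/a(U^p)>0$. Hence $v\geq\gamma U$. Apply
Proposition~\ref{prop:dilation} with $f=v^p+\gamma U^p$ and
$g=v^p-\gamma U^p$. Together with \eqref{eq:pohozaev}, it gives
\[
 0=\mathcal P(v^p,v^p)-\gamma^2\mathcal P(U^p,U^p)
 =2s\lambda\int\cosh r\,(v^2-\gamma^2U^2).
\]
Therefore $v=\gamma U$, and \eqref{eq:integral} forces $\gamma=1$.
\end{proof}

Let $U$ be this solution. In polar coordinates $(r,\vartheta)$ about $o$,
put $\psi_e=-U'(r)\,\vartheta\cdot e$ for $e\in\mathbb R^d$. These functions
are the derivatives of $U$ along Killing fields. Since $U^p\in\mathscr F$,
the orbit of $U^p$ under isometries is differentiable in $L^{q'}$. The orbit
of $U=G(U^p)$ is therefore differentiable in $\mathscr X$, and
\[
 \psi_e=pG(U^{p-1}\psi_e).
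\]

\begin{proposition}[Spectral gap]\label{prop:gap}
There is $\Lambda_*>p$ such that
\[
 \mathcal H_\lambda[w]\geq\Lambda_*\int U^{p-1}w^2
\]
whenever $w$ is orthogonal in $\mathscr X$ to $U$ and to all $\psi_e$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:kernel} and H\"older's inequality, $\mathscr X$ embeds
compactly into $L^2(U^{p-1})$. Hence the problem
\begin{equation}\label{eq:eigen}
 \phi=\Lambda G(U^{p-1}\phi)
\end{equation}
has discrete spectrum. We must exclude eigenfunctions with $\Lambda\leq p$
which are orthogonal to $U$ and all $\psi_e$.

\smallskip
\noindent\emph{Step 1: reduction to radial functions.}
Fix $e\neq0$. On functions which are odd under the reflection in
$\{\vartheta\cdot e=0\}$, formula \eqref{eq:reflection} turns
\eqref{eq:eigen} into a problem on a half-space with a strictly positive
kernel. The function $\psi_e$ is a nonnegative eigenfunction. By the
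Perron--Frobenius theorem, $p$ is the smallest odd eigenvalue and is simple.
Thus the odd part of an eigenfunction to be excluded vanishes for every $e$.
Such an eigenfunction is radial.

\smallskip
\noindent\emph{Step 2: a monotone eigenfunction.}
On the radial functions in $L^2(U^q)$, put $Th=U^{-1}G(U^ph)$. This operator
is compact, self-adjoint, and positive definite, and $T1=1$. Let $1/\Lambda$
be its largest eigenvalue on $\{1\}^\perp$. It remains to prove $\Lambda>p$.

Let $\mathcal C$ be the closed cone of nonincreasing functions in
$\{1\}^\perp$. Proposition~\ref{prop:TP}, applied first to bounded $h$,
gives $T\mathcal C\subset\mathcal C$. The span of $\mathcal C$ is dense in
$\{1\}^\perp$. Hence some $h_0\in\mathcal C$ has a nonzero projection $h$
onto the eigenspace of $1/\Lambda$. Since $(\Lambda T)^nh_0\to h$, we have
$h\in\mathcal C$.

Put $\phi=Uh$ and $g=\Lambda U^ph$, so that $\phi=Gg$. Repeated use of
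Young's inequality shows that $\phi$ is locally bounded. For large $r$, the
function $|h|$ is nondecreasing, and therefore
$h(r)^2\int_r^\infty U^q\,dV\leq C$. This gives $g=O(e_\mu)$ with
$\mu=(p-1)(b+\nu)/2>1$. By Lemma~\ref{lem:asymptotics}, $\phi=O(e_\nu)$.
The induction in Step~3 of Lemma~\ref{lem:symmetry} now gives
$g\in\mathscr F$. By \eqref{eq:asymptotics}, $h$ decreases to
$\gamma=a(g)/a(U^p)$.

\smallskip
\noindent\emph{Step 3: the linearized dilation identity.}
We have
\[
 U^pX\phi+pU^{p-1}\phi XU=\operatorname{div}(U^p\phi\sinh r\,\partial_r).
\]
Integrating this, and then integrating by parts, we find
\[
 \mathcal P(U^p,g)=(\Lambda-p)\int hU^pXU
 =\frac{\Lambda-p}{q}\int\sinh r\,U^q(-h').
\]
By \eqref{eq:pohozaev}, the left-hand side equals
$\mathcal P(U^p,g-\gamma U^p)$. Proposition~\ref{prop:dilation} gives
\[
 \frac{\Lambda-p}{q}\int\sinh r\,U^q(-h')
 =2s\lambda\int\cosh r\,U^2(h-\gamma).
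\]
Both integrals are positive, because $h$ is nonincreasing and nonconstant.
Hence $\Lambda>p$.
\end{proof}

\section{The sharp constant and extremizing sequences}\label{sec:sharp}

We return to the full range $0<s<d/2$.

\begin{lemma}[Strict inequality and compactness]\label{lem:compact}
If $M_\lambda>0$, then $S_\lambda<S$. If $S_\lambda<S$, then every
normalized extremizing sequence has a subsequence which converges in
$\mathscr X$ after composition with suitable isometries.
\end{lemma}

\begin{proof}
Let $M_\lambda>0$. By \eqref{eq:diagonal}, $G\geq\mathcal I+c$ for small
$\rho$, with $c>0$. Take the optimizers
$F_\varepsilon=(\varepsilon/(\varepsilon^2+|x|^2))^{d/2+s}$ of the Euclidean
inequality in \eqref{eq:HLS} \cite{Lieb}, and restrict them to a fixed small
ball. This changes the Riesz quotient by $O(\varepsilon^d)$. The additional
constant $c$ contributes at least $c'\varepsilon^{d-2s}$. By
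\eqref{eq:dual}, $S_\lambda<S$.

Now let $S_\lambda<S$, $\|v_j\|_q=1$, and
$\mathcal H_\lambda[v_j]\to S_\lambda$. Put $f_j=|v_j|^{p-1}v_j$. Since
$1=\langle f_j,v_j\rangle^2\leq\langle f_j,Gf_j\rangle\mathcal H_\lambda[v_j]$,
we have $\langle f_j,Gf_j\rangle\to S_\lambda^{-1}$. Given $\varepsilon>0$,
Lemma~\ref{lem:kernel} gives
\[
 G\leq(1+\varepsilon)\mathcal I+K+G\boldsymbol 1_{\{\rho>L\}},
\]
where $K$ is bounded with compact support and the last term has norm at most
$\varepsilon$.

Suppose that $\sup_x\int_{B_1(x)}|f_j|\to0$ along a subsequence. Then
$K|f_j|$ tends to zero in $L^\infty$ and is bounded in $L^{q'}$, so it tends
to zero in $L^q$. By \eqref{eq:HLS},
$S_\lambda^{-1}\leq(1+\varepsilon)S^{-1}+\varepsilon$, which is false for
small $\varepsilon$.

After applying isometries, we may thus assume that
$\int_{B_1(o)}|v_j|^p\geq c>0$. By local compactness, a subsequence
converges weakly in $\mathscr X$ and almost everywhere to some $v\neq0$.
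Put $m=\|v\|_q^q$. The Brezis--Lieb lemma gives
\[
 S_\lambda=\mathcal H_\lambda[v]+\lim_j\mathcal H_\lambda[v_j-v]
 \geq S_\lambda\bigl(m^{2/q}+(1-m)^{2/q}\bigr).
\]
Hence $m=1$ and $\mathcal H_\lambda[v_j-v]\to0$.
\end{proof}

\begin{lemma}[Comparison with the Riesz kernel]\label{lem:comparison}
If $M_\lambda\leq0$, then $G\leq\mathcal I$, with strict inequality for
large $\rho$.
\end{lemma}

\begin{proof}
Since $M_\lambda$ is finite, $s>d/4\geq1/2$. Lemma~\ref{lem:kernel} then
gives $G/\mathcal I\to0$ as $\rho\to\infty$.

\smallskip
\noindent\emph{Step 1: the case $s\geq1$.}
Substitute $t=1+y\cosh^2(\rho/2)$ in the definition of $\mathcal B$, and use
$t^{s-1}\geq(1+y)^{s-1}$. This gives
\[
 \mathcal B\geq\mathcal B(0)\bigl(\cosh\tfrac\rho2\bigr)^{2-d}
 =\mathcal B(0)\varphi_{1/2}\geq\mathcal B(0)\varphi_0.
\]
By \eqref{eq:inversion} and $M_\lambda\leq0$, we have
$Y\leq Y(0)\varphi_0\leq\mathcal B(0)\varphi_0$. The claim follows from
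\eqref{eq:splitting}.

\smallskip
\noindent\emph{Step 2: a radial equation for $s<1$.}
By approximating $\lambda$ from below, we may assume $M_\lambda<0$.
We work in the Euclidean unit ball $B$, and write $r=|x|$ for the rest of
this proof. Put $g=(1-r^2)^{s-d/2}G$, extended by zero, and
$h=\mathcal I/G$. Then $h(0)=1$, $h>1$ for small $r>0$, and $h\to\infty$ as
$r\to1$. Also $gh=cr^{2s-d}$. By \eqref{eq:conformal},
\[
 (-\Delta)^sg=4^s\lambda(1-r^2)^{-2s}g\quad\text{in }B\setminus\{0\},
\]
and $g$ is smooth there by interior regularity. Since $|x|^{2s-d}$ is
$s$-harmonic away from zero, we obtain
\begin{equation}\label{eq:ratio}
 \operatorname{p.v.}\int_B\frac{g(y)(h(x)-h(y))}{|x-y|^{d+2s}}\,dy
 =c\int_{|y|>1}\frac{|y|^{2s-d}\,dy}{|x-y|^{d+2s}}
 -\frac{c'r^{2s-d}}{(1-r^2)^{2s}},
\end{equation}
with $c,c'>0$.

Let $J(r,t)=J(t,r)$ be the mean of $|x-y|^{-d-2s}$ over $|y|=t$. For $r<t$,
\[
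 J(r,t)=t^{-d-2s}F(r^2/t^2),\qquad
 F(z)={}_2F_1(\tfrac d2+s,1+s;\tfrac d2;z).
\]
The Taylor coefficients of $F$ satisfy $(n+1)F_{n+1}\geq(n+2s)F_n>0$, so
$(1-z)F'\geq2sF$. Hence, for $0<t<1$, the function
\[
 j(r,t)=r^{d-2s}(1-r^2)^{2s}J(r,t)
\]
increases in $r$ for $r<t$ and decreases for $r>t$. Multiply
\eqref{eq:ratio} by $r^{d-2s}(1-r^2)^{2s}$. Termwise integration and Euler's
transformation give
\begin{equation}\label{eq:radial-ratio}
 \operatorname{p.v.}\int_0^1j(r,t)(h(r)-h(t))g(t)t^{d-1}\,dt
 =c_1r^{d-2s}\,{}_2F_1(1-s,\tfrac d2-s;\tfrac d2+1;r^2)-c_2,
\end{equation}
where $c_1>0$. The right-hand side is increasing in $r$.

\smallskip
\noindent\emph{Step 3: monotonicity of $h$.}
Suppose that $h$ is not nondecreasing. There are points $R$ arbitrarily
close to one with $h(R)=\min_{[R,1)}h$. For such an $R$, maximize
$h(r_1)-h(r_2)$ over $0\leq r_1\leq r_2\leq R$. The maximum is positive, and
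\[
 h(r_1)=\max_{[0,r_2]}h,\qquad h(r_2)=\min_{[r_1,1)}h.
\]
In particular, $r_1>0$ and $h'(r_1)=h'(r_2)=0$. The integral in
\eqref{eq:radial-ratio} therefore converges absolutely at both points.
We claim that
\[
 j(r_1,t)(h(r_1)-h(t))\geq j(r_2,t)(h(r_2)-h(t)).
\]
For $t<r_1$, use $h(r_1)\geq h(t)$ and $j(r_1,t)\geq j(r_2,t)$. For $t>r_2$,
use $h(r_2)\leq h(t)$ and $j(r_1,t)\leq j(r_2,t)$. For $r_1<t<r_2$, the
left-hand side is nonnegative and the right-hand side is nonpositive.
Integration contradicts \eqref{eq:radial-ratio}. Thus $h\geq h(0)=1$.
\end{proof}

The preceding lemma excludes extremals. The next one excludes all positive
solutions.

\begin{lemma}[Positive solutions force positive mass]\label{lem:mass}
If $s\geq1$ and a positive solution exists, then $M_\lambda>0$.
\end{lemma}

\begin{proof}
We may assume that $M_\lambda$ is finite. Let $U$ be the radial solution.
Let $\eta(x)=\exp(-1/(1-|x|^2))$ for $|x|<1$, extended by zero. In the ball
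model, put
\[
 f_\varepsilon=\bigl(\varepsilon(1+\cosh r)\bigr)^{-d/2-s}\eta(x/\varepsilon),
 \qquad
 E(\varepsilon)=\langle f_\varepsilon,(G-\mathcal I)f_\varepsilon\rangle.
\]
By \eqref{eq:diagonal},
\begin{equation}\label{eq:mass-expansion}
 E(\varepsilon)=(c_dM_\lambda+o(1))\,a(f_\varepsilon)^2,
 \qquad a(f_\varepsilon)^2\asymp\varepsilon^{d-2s}.
\end{equation}
By \eqref{eq:HLS}, $\langle f_\varepsilon,\mathcal If_\varepsilon\rangle$ is
constant. Since $\varepsilon\partial_\varepsilon f_\varepsilon=X^*f_\varepsilon$,
we have $\varepsilon E'(\varepsilon)=\mathcal P(f_\varepsilon,f_\varepsilon)$.
Put $\gamma=a(f_\varepsilon)/a(U^p)$. Applying \eqref{eq:dilation} to
$f_\varepsilon\pm\gamma U^p$, and using \eqref{eq:pohozaev}, we obtain
\[
 \frac{\varepsilon E'(\varepsilon)}{a(f_\varepsilon)^2}
 =2s\lambda\int\cosh r\left\{
 \frac{(Gf_\varepsilon)^2}{a(f_\varepsilon)^2}-\frac{U^2}{a(U^p)^2}\right\}.
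\]

On its support, the radial logarithmic derivative of $\eta(x/\varepsilon)$
is at most $-2|x|/\varepsilon^2$. Hence $f_\varepsilon/U^p$ is nonincreasing
for small $\varepsilon$. By Proposition~\ref{prop:TP} and
\eqref{eq:asymptotics}, $Gf_\varepsilon/U$ decreases to $\gamma$. The
integrand is therefore nonnegative. As $\varepsilon\to0$, the function
$Gf_\varepsilon/a(f_\varepsilon)$ tends almost everywhere to the kernel $G$,
which is unbounded at $o$. Fatou's lemma gives
$\varepsilon E'(\varepsilon)\geq c\varepsilon^{d-2s}$ with $c>0$. Since
$E(0+)=0$, integration and \eqref{eq:mass-expansion} show that
$M_\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $v$ is an extremal, then $f=|v|^{p-1}v$ maximizes the quotient in
\eqref{eq:dual}. Since $G>0$, it has one sign. Thus every extremal is a
multiple of a positive solution, and vanishes nowhere.

If $M_\lambda>0$, Lemma~\ref{lem:compact} gives $S_\lambda<S$ and an
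extremal. If $M_\lambda\leq0$, Lemma~\ref{lem:comparison} and
\eqref{eq:HLS} give $S_\lambda=S$. They also give
$\langle f,Gf\rangle<S^{-1}\|f\|_{q'}^2$ for every strictly positive $f$, so
there is no extremal. The last assertion follows from Lemma~\ref{lem:mass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Dilations and tangential translations are isometries of $\mathbb H^d$ and
act transitively. Lemma~\ref{lem:symmetry} and Proposition~\ref{prop:unique}
therefore prove (1). By Theorem~\ref{thm:B}, an extremal exists. Every
extremal is a multiple of a positive solution, so (2) follows from (1).
The generators of dilations and tangential translations are Killing fields
whose values span the tangent space at $o$. Thus the functions listed in (3)
correspond to a basis of $\{\psi_e:e\in\mathbb R^d\}$.
Proposition~\ref{prop:gap} proves (3).
\end{proof}

\begin{remark}\label{rem:seven}
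Take $s=2$, $d=7$, and $\lambda=\mathcal D_2=9/16$. Partial fractions give
\[
 M_\lambda=\frac9{16}\int_0^\infty
 \frac{(\xi^2+1)(\xi^2+4)\,d\xi}
 {(\xi^2+\frac14)(\xi^2+\frac94)(\xi^2+\frac52)}-\frac{75\pi}{64}
 =-\frac{9\sqrt{10}\,\pi}{40}<0.
\]
Hence $S_\lambda=S$ and there is no extremal. This uses only Step~1 of
Lemma~\ref{lem:comparison}. It shows that the range of existence announced
in \cite{LT}, which includes this case, has to be restricted.
\end{remark}

\section{Energy stability}\label{sec:stability}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We remain in hyperbolic coordinates. Let $V$ range over the orbit of $U$
under isometries. Since $\mathcal H_\lambda[V]=\|V\|_q^q$ and
$S_\lambda=\|V\|_q^{q-2}$, we have
\begin{equation}\label{eq:distance}
 \operatorname{Dist}(v)^2=\mathcal H_\lambda[v]
 -\sup_V\frac{\langle V^p,v\rangle^2}{\|V\|_q^q}
 \geq\mathcal H_\lambda[v]-S_\lambda\|v\|_q^2
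\end{equation}
by H\"older's inequality. This is the upper bound.

Suppose that the lower bound fails. There are then $v_j$ with
$\mathcal H_\lambda[v_j]=1$ whose deficit, divided by
$\operatorname{Dist}(v_j)^2>0$, tends to zero. Since
$\operatorname{Dist}(v_j)\leq1$, the sequence is extremizing.
Lemma~\ref{lem:compact} and Theorem~\ref{thm:A} give
$\operatorname{Dist}(v_j)\to0$.

For large $j$, the supremum in \eqref{eq:distance} is attained, because $V$
tends weakly to zero as its center tends to infinity. After an isometry and
multiplication by a constant, we may write $v_j=U+w_j$. Here $w_j$ is
orthogonal in $\mathscr X$ to $U$ and all $\psi_e$, and
$\mathcal H_\lambda[w_j]=\operatorname{Dist}(v_j)^2\to0$.

Since $q>2$, the function $\|\cdot\|_q^2$ is twice differentiable at $U$.
As $\int U^pw_j=0$, Taylor's formula and Proposition~\ref{prop:gap} give
\[
 \begin{split}
 \mathcal H_\lambda[v_j]-S_\lambda\|v_j\|_q^2
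 &=\mathcal H_\lambda[w_j]-p\int U^{p-1}w_j^2
 +o(\mathcal H_\lambda[w_j])\\
 &\geq\left(1-\frac p{\Lambda_*}+o(1)\right)\operatorname{Dist}(v_j)^2.
 \end{split}
\]
This contradicts the choice of $v_j$.
\end{proof}

\end{document}
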